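\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tX}{\tilde X}
\newcommand{\tY}{\tilde Y}
\newcommand{\tZ}{\tilde Z}

\begin{document}

\title{Communication Requirements for Generating\\ Correlated Ergodic Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The tradeoff between communication and common randomness in channel simulation is known for memoryless channels with memoryless inputs. This work treats every stationary ergodic input-output pair on finite alphabets, with no mixing assumption, and general alphabets under one finiteness condition. A formula in one stationary auxiliary process gives the variable-length rate region. It also gives the convex hull of the fixed-length region, with a strong converse. In particular, Wyner's common information theorem holds for all of these sources. The fixed-length region equals the formula for hidden Markov and Gaussian sources. In general, however, time sharing fails, and the fixed-length region need not be convex.
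\end{abstract}

\section{Introduction}

How many bits does it take to create a correlation that extends across time? Does Wyner's common information still measure that cost when the samples depend on one another?

In channel simulation, an encoder sees $X^n$ and sends a message at rate $R_1$ to a decoder, which outputs $Y^n$. The two also share random bits at rate $R_2$. The law of $(X^n,Y^n)$ must approach a prescribed law in total variation. For i.i.d.\ pairs on finite alphabets, Cuff \cite{Cuff08,Cuff13} and independently Bennett et al.\ \cite{BDHSW} showed that the rates must satisfy $R_1\ge I(X;U)$ and $R_1+R_2\ge I(X,Y;U)$ for some Markov chain $X-U-Y$. This tradeoff runs from Wyner's common information \cite{Wyner} to the mutual information of the reverse Shannon theorem \cite{BSST}. The memoryless theory now includes a strong converse for common information \cite{YuTan} and single-letter formulas for exact simulation \cite{Yu}.

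Less is known when there is memory. If common randomness is free, the one-shot schemes of \cite{Harsha,LiElGamal} essentially attain the mutual information for any law. Steinberg and Verd\'u \cite{SV} found the local randomness needed to simulate an arbitrary channel. George, Hsieh and Chitambar \cite{GHC} bounded the one-shot cost in Wyner's problem by smoothed quantities, which they evaluated for i.i.d.\ sources. We know of no earlier determination of the tradeoff for ergodic sources, or of its endpoint $R_2=0$.

Two obstacles stand in the way. The first is that codes for successive blocks cannot be concatenated, since total variation detects the missing dependence between blocks. The second is that common information is unstable. A law on pairs of $n$-bit strings can be within $o(1)$ of a product law and still have common information $n-o(n)$ (Section \ref{sec:ip}). So a code that comes close to the target may, for all one can tell from continuity, be far cheaper than any exact Markov chain.

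This work shows that stationarity and ergodicity remove the second obstacle. Approximate conditional independence on long blocks can be made exact, for the entire infinite process, at no cost in rate (Lemma \ref{lem:round}). The first obstacle can be avoided at every extreme point of the tradeoff, and everywhere for hidden Markov and Gaussian sources. For some ergodic sources it cannot be avoided, and the fixed-length region is not convex (Section \ref{sec:nonconvex}). For memoryless sources, our results supply the converse for general alphabets that was left open in \cite[Sec.~II]{Cuff13}.

\section{Preliminaries and Problem Definition}

\subsection{Notation}

Logarithms are base two, $\|\cdot\|$ is total variation distance, and $i(V;W)$ is the information density. All random elements take values in standard Borel spaces. Wyner's common information is
$$C(X^n;Y^n)\triangleq\inf_{X^n-W-Y^n}I(X^n,Y^n;W).$$

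The {\em source} is a stationary ergodic process $Z_t=(X_t,Y_t)$, $t\in\mathbb Z$. We write $Z^n=(Z_1,\dots,Z_n)$ and $Z_A=(Z_t)_{t\in A}$. A process without an index means the whole two-sided sequence. Let $P_n$, $\alpha$ and $\beta$ be the laws of $Z^n$, $X_1$ and $Y_1$. We assume that
\begin{equation}\label{eq:finite}
\sup_n \frac1n D\big(P_n\,\|\,(\alpha\times\beta)^n\big)<\infty .
\end{equation}
This is automatic for finite alphabets. For an i.i.d.\ source it says that $I(X_1;Y_1)<\infty$.

On general alphabets a divergence takes the place of negative conditional entropy. Let $V$ be $X$, $Y$ or $Z$, and let $\pi$ be $\alpha$, $\beta$ or $\alpha\times\beta$ accordingly. Define
$$\Delta(V_A|W)\triangleq \E\, D\big(P_{V_A|W}\,\|\,\pi^A\big)\ \ge 0 .$$
The same definition applies to accented variables on these alphabets. The chain rule gives, for disjoint $A$ and $B$,
\begin{align}
\Delta(V_A|W,W')&=\Delta(V_A|W)+I(V_A;W'|W),\label{eq:c1}\\
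\Delta(V_{A\cup B}|W)&=\Delta(V_A|W)+\Delta(V_B|W,V_A),\label{eq:c2}\\
\Delta(Z_A|W)&=\Delta(X_A|W)+\Delta(Y_A|W)+I(X_A;Y_A|W).\label{eq:c3}
\end{align}
If a process $U$ is jointly stationary with the source, then $\Delta(V^n|U)$ is superadditive by (\ref{eq:c1}) and (\ref{eq:c2}). Hence
$$\bar\Delta(V|U)\triangleq\lim_n\tfrac1n\Delta(V^n|U)=\sup_n\tfrac1n\Delta(V^n|U).$$
The unconditional rate $\bar\Delta(V)$ is finite by (\ref{eq:finite}). So the information rate exists and satisfies
\begin{equation}\label{eq:rate}
\bar I(V;U)\triangleq\lim_n\tfrac1n I(V^n;U)=\bar\Delta(V|U)-\bar\Delta(V).
\end{equation}

\subsection{Problem Specific Definitions}

\begin{definition}
A {\em channel simulation code} of length $n$ has three parts: discrete common randomness $J$ independent of the source input $X^n$, a randomized encoder mapping $(X^n,J)$ to a discrete message $M$, and a randomized decoder mapping $(M,J)$ to $Y^n$. Its {\em error} is the total variation distance between the induced law of $(X^n,Y^n)$ and $P_n$.
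\end{definition}

\begin{definition}
The code has {\em fixed-length rates} $(R_1,R_2)$ if $M$ takes $N_1\le2^{nR_1}$ values and $J$ is uniform on $N_2\le 2^{nR_2}$ values. It has {\em variable-length rates} $(R_1,R_2)$ if $H(M|J)\le nR_1$ and $H(J)\le nR_2$.
\end{definition}

\begin{definition}
The {\em simulation rate region} $\cR$ is the closure of the set of fixed-length rate pairs for which there are codes of lengths $n=1,2,\dots$ with error tending to zero. The region $\cR_{\rm var}$ is defined in the same way from variable-length rates.
\end{definition}

\section{Main Result}

Let $\cD$ be the set of processes $U$, jointly stationary with the source, for which the infinite sequences form a Markov chain $X-U-Y$. Define
\begin{equation}\label{eq:S}
S\triangleq\left\{(R_1,R_2)\in[0,\infty)^2:\ \exists\,U\in\cD\ \text{ s.t. }\
\begin{aligned}R_1&\ge\bar I(X;U),\\ R_1+R_2&\ge\bar I(X,Y;U)\end{aligned}\right\}.
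\end{equation}

\begin{theorem}\label{thm:main}
For every stationary ergodic source satisfying (\ref{eq:finite}),
$$\cR_{\rm var}=\operatorname{conv}\cR=S .$$
At fixed-length rates outside $S$, the error of every sequence of codes tends to one.
\end{theorem}

\begin{theorem}\label{thm:wyner}
For the same sources the following limit exists in $[0,\infty]$, and the minimum is attained:
$$\bar C\triangleq\lim_{n\to\infty}\frac1n C(X^n;Y^n)=\min_{U\in\cD}\bar I(X,Y;U).$$
Without common randomness, the least error at fixed-length rate $R_1$ tends to zero if $R_1>\bar C$ and to one if $R_1<\bar C$.
\end{theorem}

The convex hull in Theorem \ref{thm:main} can be dropped for a large class of sources, but not for all.

\begin{theorem}\label{thm:hmm}
If the alphabets are finite and $I(Z_{-\infty}^0;Z_1^\infty)<\infty$, then $\cR=S$. This includes every stationary ergodic hidden Markov source with finitely many states and letters.
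\end{theorem}

\begin{theorem}\label{thm:nonconvex}
There is a stationary ergodic source on finite alphabets for which $\cR$ is not convex. Its input $X$ consists of i.i.d.\ fair bits, and its channel from $X$ to $Y$ is causal.
\end{theorem}

For an arbitrary ergodic source, we therefore determine the fixed-length region only up to its convex hull.

\section{Observations and Examples}

For finite alphabets, the least $R_1$ in $\cR$ is the mutual information rate $\bar I(X;Y)=\lim\frac1nI(X^n;Y^n)$ (Section \ref{sec:exist}). The tradeoff thus runs from $\bar C$ to $\bar I(X;Y)$. Its two ends vanish together: if $I(X^n;Y^n)=o(n)$, then Lemma \ref{lem:round} with a constant $W$ gives $\bar C=0$.

\subsection{Memoryless Sources}

For an i.i.d.\ source, $\bar\Delta(V)=\Delta(V_1)$. Superadditivity then gives $\bar I(V;U)\ge I(V_1;U)$ for every $U\in\cD$. Conversely, any single-letter auxiliary variable yields an i.i.d.\ member of $\cD$. So $S$ is the single-letter region of \cite{Cuff08}, without the cardinality bound. An i.i.d.\ triple is ergodic, so $\cR=S$ by Lemma \ref{lem:stable}.

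If $I(X_1;Y_1)=\infty$, the single-letter region is empty. The error then tends to one at all finite rates, because a code for the source yields a code for each finite quantization of it, and these have unbounded mutual information. The single-letter formula therefore holds, with a strong converse, for {\em every} memoryless source.

\subsection{Gaussian Processes}

Let $X$ and $Y$ be real, centered, jointly stationary Gaussian processes with spectral densities $f,g$ and cross-spectral density $\kappa$. Let $\rho=|\kappa|/\sqrt{fg}$ be the coherence, and let $\langle\cdot\rangle$ denote the average over $[-\pi,\pi]$. Assume that $\langle\log(fg-|\kappa|^2)\rangle>-\infty$.

We use two classical facts. A stationary Gaussian process with a spectral density matrix $\Sigma$ is ergodic, and its differential entropy rate is $\frac12\langle\log\det(2\pi e\Sigma)\rangle$ \cite{WM}. In particular (\ref{eq:finite}) holds.

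\begin{theorem}
For this source $\cR=S$. The region consists of the nonnegative pairs satisfying
\begin{equation}\label{eq:gauss}
R_1\ge\frac12\Big\langle\log\frac1{1-u}\Big\rangle,\qquad
R_1+R_2\ge\frac12\Big\langle\log\frac{1-\rho^2}{(1-u)(1-v)}\Big\rangle
\end{equation}
for some even measurable $u,v:[-\pi,\pi]\to[0,1]$ with $uv\ge\rho^2$ a.e. In particular,
$$\bar C=\frac1{4\pi}\int_{-\pi}^{\pi}\log\frac{1+\rho(\omega)}{1-\rho(\omega)}\,d\omega .$$
\end{theorem}

\begin{IEEEproof}
Take $U\in\cD$, and set $\hat X_t=\E[X_t|U]$ and $\hat Y_t=\E[Y_t|U]$. The errors $X-\hat X$ and $Y-\hat Y$ are uncorrelated with $(\hat X,\hat Y)$. By the Markov chain they are also uncorrelated with each other. The spectral measures therefore add, and all of them have densities.

Write $uf$ and $vg$ for the densities of $\hat X$ and $\hat Y$. Their cross density is $\kappa$, so $uv\ge\rho^2$. The errors have densities $(1-u)f$ and $(1-v)g$. Bound the differential entropies of $X^n$ and $Y^n$ given $U$ by those of Gaussian errors with the same covariances. This shows that $\bar I(X;U)$ and $\bar I(Z;U)$ are at least the right sides of (\ref{eq:gauss}).

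Conversely, given $u$ and $v$, let $U$ be a Gaussian pair with densities $uf$, $vg$ and cross density $\kappa$. Adding independent Gaussian noises of densities $(1-u)f$ and $(1-v)g$ produces the source and gives equality. The triple $(X,Y,U)$ is ergodic, so Lemma \ref{lem:stable} shows that these rates lie in $\cR$. Finally, $(1-u)(1-v)\le(1-\sqrt{uv})^2\le(1-\rho)^2$, with equality at $u=v=\rho$.
\end{IEEEproof}

The corresponding formula for the common information of Gaussian vectors is due to Satpathy and Cuff \cite{SC}.

\subsection{Inner Products}\label{sec:ip}

Both examples below rest on standard rectangle bounds for the inner product \cite{CG}.

The first shows that Theorem \ref{thm:wyner} fails for general sequences of laws. Let $q=2^m\ge4$ and $n=m^2$. Let $(x,y)$ be uniform on the pairs in $\mathbb F_q^m\times\mathbb F_q^m$ with $x\cdot y\ne0$. This law on pairs of $n$-bit strings is within $2/q$ of a product law, so it can be simulated with no communication.

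Now suppose that $A\times B$ lies in the support, and let $\chi$ be a nontrivial additive character. Then $\sum_{t\in\mathbb F_q}\sum_{A\times B}\chi(t\,x\cdot y)=0$. The term $t=0$ equals $|A||B|$, and each other term has modulus at most $\sqrt{q^m|A||B|}$. Hence $|A||B|\le q^{m+2}$. The joint entropy is at least $2n-1$, so the common information is at least $n-2m-1$.

The second shows how far apart the two ends of the tradeoff can be on a fixed alphabet. Draw $(x,y)$ uniformly from the pairs in $\mathbb F_2^m\times\mathbb F_2^m$ with $x\cdot y=0$, and follow both strings by a marker $\#$. Concatenate independent copies and shift by a uniform phase. This is an ergodic hidden Markov source with $\bar I(X;Y)\le1/(m+1)$.

For $n>m$, a product set inside the support of $P_n$ has a single phase. Its two projections on each complete block are orthogonal, so together they allow at most $2^m$ pairs. A block has entropy at least $2m-1$, and therefore $\bar C\ge(m-1)/(m+1)$. Common randomness lowers the description rate from almost one bit to almost zero.

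\section{Converse}

It is convenient to work with the sum rate as a coordinate. Let
$$K\triangleq\{(r,s)\in\mathbb R^2:\ \exists\,U\in\cD\text{ s.t. }r\ge\bar I(X;U),\ s\ge\bar I(Z;U)\}.$$
A nonnegative pair lies in $S$ exactly when $(R_1,R_1+R_2)\in K$.

\subsection{Equipartition}

We need a conditional form of the ergodic theorem for densities (see \cite{Barron,Gray}).

\begin{lemma}\label{lem:aep}
Let $(V,U)$ be jointly stationary, with invariant $\sigma$-field $\mathcal I$ and $d=\bar\Delta(V|U)<\infty$. Put
$$L_n=\log\frac{dP_{V^n|U}}{d\pi^n}(V^n).$$
Suppose that
\begin{equation}\label{eq:inv}
\E[L_k|\mathcal I]\le kd\quad\text{a.s.\ for every }k,
\end{equation}
which is automatic if $(V,U)$ is ergodic. Then $L_n/n\to d$ in $L^1$.
\end{lemma}

\begin{IEEEproof}
Fix $k$, and let $L_k^{(t)}$ be $L_k$ shifted by $t$, for $0\le t\le n-k$. Let $\Sigma_j$ be the sum of these over $t\equiv j\pmod k$. Given $U$, the function $2^{\Sigma_j}$ is a probability density with respect to $\pi^n$. Hence $\E\,2^{\Sigma_j-L_n}\le1$. Apply Markov's inequality and average over $j$. With probability at least $1-k2^{-\sqrt n}$,
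$$L_n\ge\frac1k\sum_{t=0}^{n-k}L_k^{(t)}-\sqrt n .$$
By the ergodic theorem, the right side divided by $n$ converges to $g_k=\E[L_k|\mathcal I]/k$. Since $g_k\le d$ and $\E g_k\to d$, we have $g_k\to d$ in probability. Thus $\Pr(L_n/n<d-\eta)\to0$ for every $\eta>0$.

Since $\E\,2^{-L_n}\le1$, the negative part of $L_n$ has bounded mean. It follows that $\E(d-L_n/n)^+\to0$. Together with $\E L_n\le nd$, this gives convergence in $L^1$.
\end{IEEEproof}

\subsection{Rounding to an Exact Markov Chain}

\begin{lemma}\label{lem:round}
Let $c>0$. Suppose that for infinitely many $n$ there are random elements $W$ and $\tZ^n=(\tX^n,\tY^n)$ such that the law of $\tZ^n$ is at most $P_n/c$ and
$$I(\tX^n;\tY^n|W)=o(n),\qquad I(\tX^n;W)\le nr+o(n),\qquad I(\tZ^n;W)\le ns+o(n).$$
Then $(r,s)\in K$.
\end{lemma}

\begin{IEEEproof}
Every standard Borel space is Borel isomorphic to a compact metric space, so we take the source alphabets to be compact metric. The spaces of probability measures below are then weakly compact. Relative entropy is nonnegative and lower semicontinuous on them, and $(\mu,\nu)\mapsto\mu\times\nu$ is continuous.

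Put $a=r+\bar\Delta(X)$ and $b=s+\bar\Delta(Z)$. For $V=X$ or $Z$, Lemma \ref{lem:aep} with constant $U$ gives
$$\Delta(\tilde V^n)\le\log\tfrac1c+n\bar\Delta(V)+\tfrac1c\,\E\big|L_n-n\bar\Delta(V)\big|=n\bar\Delta(V)+o(n).$$
By (\ref{eq:c1}),
\begin{equation}\label{eq:budget}
\Delta(\tX^n|W)\le na+o(n),\qquad\Delta(\tZ^n|W)\le nb+o(n).
\end{equation}

{\em Step 1: an exact decomposition of $P_k$.} Fix $k$. For $0\le t\le n-k$, let $B_t=\{t+1,\dots,t+k\}$ and $W_t=(W,\tZ^t)$. By the chain rule,
$$I(\tX^{t+k};\tY^{t+k}|W)-I(\tX^t;\tY^t|W)\ \ge\ I(\tX_{B_t};\tY^t|W,\tX^t)+I(\tX_{B_t};\tY_{B_t}|W_t).$$
The left side telescopes over each residue class of $t$ modulo $k$. So both terms on the right sum to $o(n)$ over that class. By (\ref{eq:c1}), the first of them equals $\Delta(\tX_{B_t}|W_t)-\Delta(\tX_{B_t}|W,\tX^t)$. Using (\ref{eq:c2}), (\ref{eq:c3}) and (\ref{eq:budget}), we get over each class
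\begin{align*}
\textstyle\sum_t I(\tX_{B_t};\tY_{B_t}|W_t)&=o(n),\\
\textstyle\sum_t\Delta(\tX_{B_t}|W_t)&\le na+o(n),\\
\textstyle\sum_t\big[\Delta(\tX_{B_t}|W_t)+\Delta(\tY_{B_t}|W_t)\big]&\le nb+o(n).
\end{align*}
The three averages over all $t$ are therefore at most $o(1)$, $ka+o(1)$ and $kb+o(1)$.

Choose $t$ uniformly, and let $\mu$ and $\nu$ be the conditional laws of $\tX_{B_t}$ and $\tY_{B_t}$ given $W_t$. By Pinsker's inequality, $\E[\mu\times\nu]$ is within $o(1)$ of the average law of $\tZ_{B_t}$. That average law converges to $P_k$. Indeed, for bounded $\phi$, the time average of $\phi(Z_{B_t})$ converges to $\E\phi(Z^k)$ in $L^1$, and the same is true under any law bounded by $P_n/c$.

Let $\Lambda_k$ be a weak limit point of the law of $(\mu,\nu)$ as $n\to\infty$. Under $\Lambda_k$,
\begin{equation}\label{eq:block}
\E[\mu\times\nu]=P_k,\qquad\E D(\mu\|\alpha^k)\le ka,\qquad\E\big[D(\mu\|\alpha^k)+D(\nu\|\beta^k)\big]\le kb .
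\end{equation}

{\em Step 2: an exact decomposition of the process.} We use the usual block-independent construction \cite{Gray}. Tile $\mathbb Z$ by intervals of length $k$ with a uniform random offset, and give each tile an independent pair drawn from $\Lambda_k$. Taking products over the tiles yields a random pair $(\mu,\nu)$ of measures on $\mathcal X^{\mathbb Z}$ and $\mathcal Y^{\mathbb Z}$. Its law is invariant under the shift $T$.

Let $\mu_m,\nu_m$ be the marginals on $\{1,\dots,m\}$. This window lies within one tile with probability at least $1-m/k$, so
$$\big\|\E[\mu_m\times\nu_m]-P_m\big\|\le m/k .$$
By shift invariance, $e_m=\E D(\mu_m\|\alpha^m)$ is superadditive. A window of length $\ell$ meets at most $\ell/k+2$ tiles, so $e_\ell\le(\ell+2k)a$ by (\ref{eq:block}). Hence $e_m/m\le\lim_\ell e_\ell/\ell\le a$. The same argument applies to the sum of the two divergences. Thus, for every $m$,
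\begin{equation}\label{eq:allm}
\E D(\mu_m\|\alpha^m)\le ma,\qquad\E\big[D(\mu_m\|\alpha^m)+D(\nu_m\|\beta^m)\big]\le mb .
\end{equation}

Let $\Lambda$ be a weak limit point of these laws as $k\to\infty$. It is shift invariant and satisfies (\ref{eq:allm}), and under it $\E[\mu\times\nu]$ is exactly the law of the source. Draw $(\mu,\nu)$ from $\Lambda$, draw $(X,Y)$ from $\mu\times\nu$, and set $U_t=(T^t\mu,T^t\nu)$. Then $U\in\cD$, with $\bar\Delta(X|U)\le a$ and $\bar\Delta(Z|U)\le b$. The lemma follows from (\ref{eq:rate}).
\end{IEEEproof}

\begin{lemma}\label{lem:K}
The set $K$ is closed and convex. Each of its points dominates, coordinatewise, a convex combination of at most two extreme points.
\end{lemma}

\begin{IEEEproof}
For convexity, choose between two auxiliary processes by a single coin toss, and append the coin to every $U_t$.

For closedness, let $(r_j,s_j)\to(r,s)$, with witnesses $U^{(j)}$. Choose $n_j\to\infty$ so that the normalized informations at length $n_j$ are within $1/j$ of their limits. Then apply Lemma \ref{lem:round} with $W=U^{(j)}$.

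Since $K\subset[0,\infty)^2$, every point of $K$ dominates a minimal one. A minimal point lies on a supporting line. That line meets $K$ in a point, a segment, or a ray with a nonnegative direction. The endpoints of this face are extreme, and the only minimal point of such a ray is its endpoint.
\end{IEEEproof}

\subsection{Change of Measure}

We condition on an event, as in the strong converses of \cite{TW}. Consider a code with error $1-c_n<1$. Let $Q$ be the induced law of $(X^n,Y^n)$, and let $W=(M,J)$. Adjoin an event $F$ whose conditional probability given $(W,X^n,Y^n)$ is the density of $\min(Q,P_n)$ with respect to $Q$. Then $\Pr(F)=c_n$, and the law of $(X^n,Y^n)$ given $F$ is at most $P_n/c_n$.

Write $I_F$ for information under this conditioning. For any variables $A,B,G$,
\begin{equation}\label{eq:cond}
c_n\,I_F(A;B|G)\le I(A;B|G,\mathbf 1_F)\le I(A;B|G)+1 .
\end{equation}
The code satisfies $X^n-W-Y^n$, so $I_F(X^n;Y^n|W)\le1/c_n$.

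Suppose that the rates are fixed-length and that $c_n\ge c>0$ for infinitely many $n$. Since $X^n$ and $J$ are independent,
\begin{align*}
I_F(X^n;W)&=I_F(X^n;J)+I_F(X^n;M|J)\le 1/c+nR_1,\\
I_F(X^n,Y^n;W)&\le n(R_1+R_2).
\end{align*}
Lemma \ref{lem:round} gives $(R_1,R_2)\in S$. This is the strong converse.

Suppose instead that the rates are variable-length and that $c_n\to1$. Then $I(X^n;W)\le H(M|J)\le nR_1$ and $I(X^n,Y^n;W)\le H(W)\le n(R_1+R_2)$. By (\ref{eq:cond}), these bounds hold for $I_F$ up to $o(n)$, and Lemma \ref{lem:round} applies again. Since $S$ is closed,
\begin{equation}\label{eq:outer}
\cR\subset\cR_{\rm var}\subset S .
\end{equation}

\section{Achievability}

\subsection{Resolvability}

The code is that of \cite{Cuff08}. It is analyzed with the one-shot form \cite{Hayashi,Cuff13} of the soft covering lemma \cite{Wyner,HV}.

\begin{lemma}\label{lem:oneshot}
Let $\hat X^n-W-\hat Y^n$ be a Markov chain with $I(\hat Z^n;W)<\infty$, and let $\hat P$ be the law of $\hat Z^n$. For all $N_1,N_2$ and $\eta>0$, there is a fixed-length code of these sizes with error at most
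$$\Pr\big(i(\hat X^n;W)>\log N_1-\eta\big)+\Pr\big(i(\hat Z^n;W)>\log N_1N_2-\eta\big)+2^{-\eta/2}+2\|\hat P-P_n\|.$$
\end{lemma}

\begin{IEEEproof}
Let $V$ be $\hat X^n$ or $\hat Z^n$, and let $W(1),\dots,W(N)$ be independent copies of $W$. Then
\begin{equation}\label{eq:soft}
\E\Big\|\frac1N\sum_{l}P_{V|W(l)}-P_V\Big\|\le\Pr\big(i(V;W)>\tau\big)+\frac12\sqrt{2^\tau/N}.
\end{equation}
To see this, split the density $dP_{V|W}/dP_V$ according to whether it exceeds $2^\tau$. The upper part contributes at most the first term. For each value of $V$, the sample mean of the lower part has variance at most $2^\tau/N$.

Draw $N_1N_2$ codewords $W(m,j)$. Let $Q$ be the law under which $(M,J)$ is uniform and $(X^n,Y^n)$ is drawn from the conditional law given $W(M,J)$. Apply (\ref{eq:soft}) to $\hat Z^n$ with all codewords, and to $\hat X^n$ for each $j$. For some codebook,
$$\|Q_{Z^n}-\hat P\|+\|Q_{J,X^n}-Q_J\times P_{\hat X^n}\|$$
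is at most the sum of the first three terms of the lemma.

Use the encoder $Q_{M|X^n,J}$ and the decoder $Q_{Y^n|M,J}$. Since $X^n-(M,J)-Y^n$ under $Q$, the induced law differs from $Q$ only in the marginal of $(J,X^n)$. The triangle inequality finishes the proof.
\end{IEEEproof}

\subsection{Stable Auxiliary Processes}

Call $U\in\cD$ {\em stable} if $\bar I(Z;U)<\infty$ and both $(X,U)$ and $(Y,U)$ satisfy (\ref{eq:inv}). An ergodic triple with finite rates is stable.

\begin{lemma}\label{lem:stable}
If $U$ is stable, then $\frac1ni(V^n;U)\to\bar I(V;U)$ in probability for $V=X,Y,Z$. The error can be made to vanish at all nonnegative fixed-length rates with $R_1>\bar I(X;U)$ and $R_1+R_2>\bar I(Z;U)$.
\end{lemma}

\begin{IEEEproof}
The information density is the conditional log-density minus the unconditional one. Given $U$, the log-density of $Z^n$ is the sum of those of $X^n$ and $Y^n$. Lemma \ref{lem:aep} applies to each term. Now use Lemma \ref{lem:oneshot} with $W=U$ and $\eta=\sqrt n$.
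\end{IEEEproof}

The process given by Lemma \ref{lem:round} need not be stable. Passing to an ergodic component of $(X,Y,U)$ would mean conditioning on a function of both $X$ and $Y$, which can break the Markov chain. We condition on one side at a time instead. Extreme points play a similar role in Breiman's work on channel capacity \cite{Breiman}.

\begin{lemma}\label{lem:extreme}
Every extreme point $(r,s)$ of $K$ equals $(\bar I(X;U),\bar I(Z;U))$ for some stable $U$.
\end{lemma}

\begin{IEEEproof}
Let $U$ witness $(r,s)\in K$, and let $e$ be its rate pair. The point $(r,s)$ is the midpoint of $e$ and $2(r,s)-e$, both of which lie in $K$. So $e=(r,s)$.

Let $V$ be $X$ or $Y$, and let $E$ be an invariant event of $(V,U)$ with $0<\Pr(E)<1$. Conditioning on $E$ preserves stationarity. It preserves $X-U-Y$, because $E$ is determined by $(V,U)$. It also preserves the law of the source, because a stationary law that is absolutely continuous with respect to an ergodic law equals it. So conditioning on $E$ and on $E^c$ gives two members of $\cD$.

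By (\ref{eq:c1}), adding $\mathbf 1_E$ to the conditioning changes $\Delta(X^n|U)$ and $\Delta(Z^n|U)$ by at most one bit. The rate pairs of the two new processes therefore average to $(r,s)$. By extremality, both equal $(r,s)$.

The rate pair determines $\bar\Delta(X|U)$ and $\bar\Delta(Y|U)$ through (\ref{eq:c3}) and (\ref{eq:rate}). So $d=\bar\Delta(V|U)$ is unchanged by conditioning on $E$. Let $\Delta_E$ denote $\Delta$ under that conditioning. Given $U$, the function $2^{L_k}$ is a probability density, and Gibbs' inequality gives
$$\E[L_k|E]\le\Delta_E(V^k|U)\le kd .$$
This bound also holds when $\Pr(E)=1$. As $E$ was arbitrary, (\ref{eq:inv}) follows.
\end{IEEEproof}

\subsection{Existence of Achievable Codes}\label{sec:exist}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
Let $(R_1,R_2)\in S$. By Lemma \ref{lem:K}, the point $(R_1,R_1+R_2)$ dominates a weighted average of extreme points $(r,s)$ and $(r',s')$. By Lemma \ref{lem:extreme}, $r\le s$ and $r'\le s'$.

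Increase $s$ and $s'$ by the same amount until their average is $R_1+R_2$. Then move $r$ and $r'$ the same fraction of the way towards $s$ and $s'$ until their average is $R_1$. By Lemmas \ref{lem:stable} and \ref{lem:extreme}, the resulting pairs $(r,s-r)$ and $(r',s'-r')$ lie in $\cR$. Hence $S\subset\operatorname{conv}\cR$.

Choosing between two codes by a shared coin adds at most one bit to the average of their values of $H(J)$. So $\cR_{\rm var}$ is convex and contains $\operatorname{conv}\cR$. Now apply (\ref{eq:outer}).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:wyner}]
Every $U\in\cD$ satisfies $\limsup\frac1nC(X^n;Y^n)\le\bar I(Z;U)$. Let $s=\liminf\frac1nC(X^n;Y^n)$. If $s<\infty$, nearly optimal variables $W$ satisfy Lemma \ref{lem:round} with $r=s$, which gives $U\in\cD$ with $\bar I(Z;U)\le s$. This proves the formula.

If $\bar C<\infty$, take the point of $K$ with least $r$ among those with $s=\bar C$. It is extreme, so Lemmas \ref{lem:stable} and \ref{lem:extreme} give vanishing error at $(R_1,0)$ for all $R_1>\bar C$. If $R_1<\bar C$, then $(R_1,0)\notin S$ and the strong converse applies.
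\end{IEEEproof}

The other end is similar. For finite alphabets, data processing and Lemma \ref{lem:round} with $W=Y^n$ show that the least $r$ in $K$ is $\bar I(X;Y)$. It too is attained at an extreme point.

\subsection{Time Sharing}

\begin{IEEEproof}[Proof of Theorem \ref{thm:hmm}]
By Lemmas \ref{lem:K} and \ref{lem:extreme}, it suffices to achieve the average, with weights $\lambda$ and $1-\lambda$, of the rate pairs of two stable processes $U$ and $U'$. The hypothesis gives
$$\epsilon_g\triangleq I(Z_{-\infty}^0;Z_{g+1}^\infty|Z_1^g)=I(Z_{-\infty}^0;Z_1^\infty)-I(Z_{-\infty}^0;Z_1^g)\longrightarrow0 .$$

Fix $g$. Split $\{1,\dots,n\}$ into consecutive intervals $A,G,B$ with $|A|=\lfloor\lambda n\rfloor$ and $|G|=g$. Draw $\hat Z_G$ from the source. Given $\hat Z_G$, draw $(U,\hat Z_A)$ and $(U',\hat Z_B)$ independently, each from its own stationary model. The law $\hat P$ of $\hat Z^n$ satisfies $D(P_n\|\hat P)=I(Z_A;Z_B|Z_G)\le\epsilon_g$.

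Let $W=(\hat Z_G,U,U')$. A product law for $(X,Y)$ remains a product when $X_G$ and $Y_G$ are fixed. Hence $\hat X^n-W-\hat Y^n$. Moreover, for $V=X$ or $Z$, the probability of $\hat V^n$ given $W$ is
$$P(\hat V_A|U,\hat V_G)\,P(\hat V_B|U',\hat V_G),$$
where $P$ refers to the stationary models.

The function $P(v_{A\cup G})P(v_{G\cup B})$ sums to at most one. By Markov's inequality, it exceeds $2^{\sqrt n}$ times the probability mass of $\hat V^n$ with probability at most $2^{-\sqrt n}$. Outside that event,
$$i(\hat V^n;W)\le i(\hat V_{A\cup G};U)+i(\hat V_{G\cup B};U')+\log\frac1{P(\hat V_G|U)P(\hat V_G|U')}+\sqrt n .$$
The logarithm is nonnegative and has mean $O(g)$. By Lemma \ref{lem:stable}, the right side divided by $n$ converges in probability to $\lambda\bar I(V;U)+(1-\lambda)\bar I(V;U')$.

At any larger rates, Lemma \ref{lem:oneshot} and Pinsker's inequality bound the limit superior of the least error by $2\sqrt{\epsilon_g}$. Let $g\to\infty$.

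For a hidden Markov source, $I(Z_{-\infty}^0;Z_1^\infty)$ is at most the logarithm of the number of states.
\end{IEEEproof}

\section{Failure of Time Sharing}\label{sec:nonconvex}

We now prove Theorem \ref{thm:nonconvex}. The channel outputs fresh random symbols, together with rare checksums of long stretches of its input and output. A terminal that holds both sequences can compute the checksums. Halfway between the two natural schemes, neither terminal holds both.

{\em Checksums.} For an integer $k$, put $\ell=k^4$, $N=2^{\lfloor\ell/10\rfloor}$ and $\theta=2^{-k/4}$. Consider a map $\phi_k:\{0,1\}^\ell\times\{0,1,2,3\}^\ell\to\{0,1\}^k$. Say that $(x,b,\gamma)$ {\em passes} if $\gamma$ is within Hamming distance $k/10$ of $\phi_k(x,b)$. For all large $k$ there is a $\phi_k$ with the following two-source extractor property \cite{CG}.
\begin{itemize}
\item[$(*)$] For all sets $\mathcal A,\mathcal B$ of size $N$ and all maps $\gamma:\mathcal B\to\{0,1\}^k$, the triple $(x,b,\gamma(b))$ passes for at most $\theta N^2$ pairs $(x,b)\in\mathcal A\times\mathcal B$.
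\end{itemize}
To see this, choose $\phi_k$ uniformly at random. The pairs pass independently, each with probability at most $2^{-k(1-h(0.1))}\le\theta^2$, where $h$ is the binary entropy function. A fixed $(\mathcal A,\mathcal B,\gamma)$ thus violates $(*)$ with probability at most $(e\theta)^{\theta N^2}\le2^{-\theta N^2}$. There are at most $2^{N(3\ell+k)}$ choices, and $\theta N>3\ell+k$ for large $k$. Fix $k_0\ge101$ and such a map for each $k\ge k_0$.

{\em The source.} Let $X_t$ be fair bits, let $B_t$ be uniform on $\{0,1,2,3\}$, and let the marks $\xi_{t,k}$ be Bernoulli$(k^{-3})$ for $k\ge k_0$, all independent. Start with a binary sequence $\Gamma$ of zeros. Whenever $\xi_{t,k}=1$, add the checksum $\phi_k(X_{t-\ell+1}^t,B_{t-\ell+1}^t)$ modulo two to $\Gamma_{t+1}^{t+k}$. The expected number of checksums covering a position is $\sum_{k\ge k_0}k^{-2}\le0.01$, so $\Gamma$ is well defined.

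Set $Y_t=(B_t,\Gamma_t)$. The channel is causal. The source is a stationary function of an i.i.d.\ process, so it is ergodic.

{\em Two achievable points.} The encoder can send $X^n$, so $(1,0)\in\cR$. Alternatively, $B^n$ can be the common randomness, and the encoder can draw $\Gamma^n$ given $(X^n,B^n)$ and send it. By the ergodic theorem, $\Gamma^n$ has weight at most $0.011n$ with probability tending to one. Since $h(0.011)<0.1$, we get $(0.1,2)\in\cR$.

We show that every code with fixed-length rates $(0.6,1.1)$ has error at least $0.9-o(1)$. This excludes the midpoint $(0.55,1)$ from $\cR$.

{\em A test that the source passes.} Let $k$ be the largest integer with $k^4\le0.99n$. For large $n$ we have $\ell\ge0.98n$. Let $G$ be the event that $(X_{t-\ell+1}^t,B_{t-\ell+1}^t,\Gamma_{t+1}^{t+k})$ passes for some $t\in[\ell,n-k]$.

Since $nk^{-3}\to\infty$, some $t$ in this range has $\xi_{t,k}=1$ with probability $1-o(1)$. Condition on the first such $t$. Every other mark either keeps its law or is forced to be zero. So the expected number of positions among $t+1,\dots,t+k$ covered by other checksums is at most $0.01k$. Markov's inequality gives $P_n(G)\ge0.9-o(1)$.

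{\em The code fails a refinement of the test.} Let $Q$ be the law induced by the code, and let $W=(M,J)$. Call $w$ {\em good} if $Q(w)\ge2^{-0.7n}/N_2$. The other values have total probability at most $2^{-0.1n}$. Since $Q(w,x^n)\le2^{-n}/N_2$, a good $w$ has $Q(x^n|w)\le2^{-0.3n}$ for every $x^n$.

Call $b^n$ {\em heavy} if $Q(b^n|w)>2^{-0.2n}$ for some $w$. At most $2^{1.7n}2^{0.2n}$ of the $2^{2n}$ sequences are heavy. Let $G'$ be the event that $G$ occurs and $B^n$ is not heavy. Then $P_n(G')\ge0.9-o(1)$.

Fix a good $w$ and a time $t$. Given $w$, the input $X^n$ is independent of $(B^n,\Gamma^n)$. The law of the $X$-window has atoms at most $2^{n-\ell}2^{-0.3n}\le1/N$. The subprobability law of the $B$-window, on the event that $B^n$ is not heavy, has atoms at most $4^{n-\ell}2^{-0.2n}\le1/N$. Each of the two is therefore dominated by a mixture of uniform laws on sets of size $N$.

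Replacing $\Gamma_{t+1}^{t+k}$ by the best function of the $B$-window can only raise the chance of passing. By $(*)$, the chance of passing at $t$ with $B^n$ not heavy is at most $\theta$. Hence
$$Q(G')\le2^{-0.1n}+n2^{-k/4}\longrightarrow0,$$
because $k$ is of order $n^{1/4}$. This proves Theorem \ref{thm:nonconvex}.

\section{The Gray--Wyner Network}

Wyner \cite{Wyner} gave common information a second meaning, in lossless compression. In the network of \cite{GW}, an encoder sees $Z^n$ and sends one common message and two private messages. One receiver recovers $X^n$ and the other recovers $Y^n$, each from the common message and its own private message.

Let $\bar H$ denote entropy rate. Call $R_0$ {\em efficient} if, for every $\eta>0$, there are codes with vanishing error probability, common rate at most $R_0+\eta$, and total rate at most $\bar H(Z)+\eta$. The two meanings continue to agree in the presence of memory.

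\begin{theorem}
For every stationary ergodic source on finite alphabets, the least efficient rate is $\bar C$.
\end{theorem}

\begin{IEEEproof}
Let $R_0$ be efficient. Choose codes with $\eta\to0$, vanishing error probability and $n\to\infty$, and let $W$ be the common message. By Fano's inequality,
$$I(X^n;Y^n|W)=H(X^n|W)+H(Y^n|W)+I(Z^n;W)-H(Z^n)=o(n).$$
Also $I(Z^n;W)\le nR_0+o(n)$. Lemma \ref{lem:round} gives $(R_0,R_0)\in K$, so $R_0\ge\bar C$.

Conversely, take a stable $U$ with $\bar I(Z;U)=\bar C$. Draw $\lceil2^{n(\bar C+\eta)}\rceil$ independent copies $U(w)$. Let $W$ be a uniform index, and generate $Z^n$ from its conditional law given $U(W)$. Apply (\ref{eq:soft}), Lemma \ref{lem:stable} and the Shannon--McMillan theorem. For some codebook, the law of $Z^n$ is within $o(1)$ of $P_n$, and with probability $1-o(1)$
$$P(V^n|U(W))\ge2^{-n(\bar H(V|U)+\eta)}\qquad\text{for }V=X,Y .$$

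The encoder draws $W$ from its posterior given the observed $Z^n$ and sends it as the common message. Each private message indexes $V^n$ among the at most $2^{n(\bar H(V|U)+\eta)}$ sequences that satisfy this inequality. The error probability vanishes, and the encoder's randomness can be fixed without increasing it. The total rate tends to $\bar C+\bar H(X|U)+\bar H(Y|U)+3\eta=\bar H(Z)+3\eta$.
\end{IEEEproof}

\end{document}
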